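\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\fl}{\underline f}
\newcommand{\fu}{\bar f}

\title{\bf One Round Suffices for Distributed Quantile Regression:\\ Sampled Representatives and a Quadratic Communication Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantile regression is often fitted to data held at many sites, and each round of communication among them is costly. Averaging the local fits takes one round, but it fails once the number of sites exceeds the square root of the total sample size $N$. In this paper, we show that one round is enough for any number of sites, of any sizes, with different covariate and error distributions. With $p$ covariates, each site sends roughly $p$ sampled representatives and one vector. Under the linear quantile model, the resulting fit is first-order equivalent to the pooled fit whenever $p=o(N)$. We then determine the minimax error of one-round median regression, up to logarithmic factors. With identical sites, about $p$ bits per site give the pooled rate up to $\sqrt{N/p}$ sites, and beyond that point every method needs about $p^2$ bits. Finally, we prove that when the sites are numerous, any one-round method with the pooled rate exposes about $p$ individual records per site, however its messages are formed.
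\end{abstract}

\section{Introduction}\label{sec:intro}

Quantile regression \citep{KB} describes how covariates act on each part of the response distribution, including the tails that matter most in medicine and finance. The data for such studies are often held by many institutions, and every exchange of information may need separate approval. For least squares one exchange is enough, because the pooled fit can be computed from the sums of squares and cross products of the sites. The check loss has no sufficient statistics of this kind.

In this paper, we ask what one exchange can achieve for quantile regression. We take our goal from \citet{LW}, who seek to reproduce the fit on the pooled data in the presence of three difficulties: the sites are heterogeneous, some are very small, and some reply late. Their method, cloudqr, repeatedly rebuilds Gaussian summaries at the current fit, and its error bounds depend on how old these summaries are. A one-round method avoids the third difficulty altogether, since no message depends on any other. The question is whether it can overcome the first two, and at what cost.

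The standard one-round method averages the fits of $K$ sites. For identical sites and fixed $p$, \citet{VCC} proved that the average has the limiting distribution of the pooled fit if $K=o(\sqrt N/\log N)$, and only if $K=o(\sqrt N)$. Restrictions of this kind motivated the multi-round methods of \citet{CLZ}, \citet{JLY}, and \citet{TBZ}. For smooth losses, bias corrections and higher derivatives allow more sites in one round \citep{ZDW,Zhang26}, but the check loss lacks the derivatives they use. For general smooth convex losses, \citet{SSG} found that the best one-round error with $B$ bits per site has a term that decays only like $(KB)^{-1/p}$. The standard communication lower bounds for regression are linear in $p$ \citep{DJWZ,BGMNW}. To our knowledge, it has remained open whether short one-round summaries can match pooled quantile regression for all $K$, and whether the barrier near $\sqrt N$ belongs to averaging or to the problem.

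We answer both questions. Each site ranks its observations by their distance from a local fit and samples the $j$th closest with probability $\min(1,\lambda/j)$. It adds one vector that makes the score exact at the local fit. The resulting loss is unbiased at every value of the coefficients, so no bias accumulates over the sites. Theorem~\ref{thm:upper} shows that the server's fit is first-order equivalent to the pooled fit once $\lambda/p\to\infty$. A message then contains about $p^2$ numbers, the same order as one round of cloudqr.

This size cannot be reduced. For identical sites with $n\ge p$ observations each, Theorems~\ref{thm:lower} and~\ref{thm:minimax} show that the minimax squared error is
\begin{equation}\label{eq:headline}
\frac pN+\min\Bigl(\frac{p^3}{NB},\ \frac{p^2}{n^2}\Bigr),
\end{equation}
up to logarithmic factors. The last term is the squared bias of averaging. Hence no bias correction with subquadratic messages moves the barrier $K\approx\sqrt{N/p}$, while quadratic messages remove it. We also obtain the minimax error when the sites do not share a common quantile function. Our representatives are actual records, which \citet{LW} wish to avoid transmitting. Theorem~\ref{thm:leak} shows that, with many sites, every one-round method with the pooled rate exposes nearly as many records as ours.

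Several ingredients have precedents. Score matching is the principle of \citet{LY} and \citet{LW}. Inverse-probability weights are due to \citet{HT} and were used for quantile regression by \citet{WM}. Our correction vector is a control variate, as in \citet{JZ}. Keeping the observations near a pilot fit and aggregating the others goes back to \citet{PK}. In the lower bound, the idea of hiding the target within the uncertainty of a single site appears in \citet{SSG}, and our oscillating densities resemble those of \citet{BRST}. For other problems, \citet{DS} proved quadratic communication bounds, \citet{DF} proved that interaction is necessary, and \citet{BBFST} proved that accurate learning requires memorizing records.

Section~\ref{sec:rep} constructs the representatives, Section~\ref{sec:theory} states the results, and Section~\ref{sec:diss} discusses their scope. All remaining proofs are in the appendices.

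\section{Sampled Representatives}\label{sec:rep}

We fix the setting in Section~\ref{sec:setup}, summarize one group of observations in Section~\ref{sec:group}, and give the algorithm in Section~\ref{sec:alg}.

\subsection{Background and Setup}\label{sec:setup}

Site $k=1,\ldots,K$ holds $n_k$ observations $(y_i,x_i)\in\mathbb R\times\mathbb R^p$ from a distribution $P_k$. All $N=\sum_kn_k$ observations are independent, and an intercept may be included in $x$. For $\tau\in(0,1)$, let $\psi(t)=\tau-\I(t<0)$ and $\rho(t)=t\psi(t)$. The pooled fit $\hat\theta$ minimizes
\[
R_N(\theta)=\frac1N\sum_{i=1}^N\rho(y_i-x_i^\top\theta).
\]
Its target $\theta^*$ solves $\sum_kn_k\E_k\{x\psi(e)\}=0$, where $e=y-x^\top\theta^*$ and $\E_k$ is the expectation under $P_k$. Write
\[
\Sigma_k=\E_k(xx^\top),\qquad \Sigma=\sum_k\frac{n_k}N\Sigma_k,\qquad \|v\|_k^2=v^\top\Sigma_kv,\qquad \|v\|^2=v^\top\Sigma v .
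\]
We measure the disagreement of site $k$ with the pooled target by
\[
\delta_k=\sup_{\|v\|_k\le1}\E_k\{v^\top x\,\psi(e)\},\qquad\text{and put}\qquad s_k^2=\min\Bigl(1,\frac p{n_k}+\delta_k^2\Bigr).
\]
Under the linear quantile model, $x^\top\theta^*$ is the conditional $\tau$th quantile at every site. Then $\delta_k=0$, however the covariate and error distributions differ.

In a \emph{one-round protocol}, site $k$ sends a message $M_k$ computed from its data, its private randomness, and public randomness $\Upsilon$. The server outputs a function of $(M_1,\ldots,M_K,\Upsilon)$. The protocol uses $B$ bits if each message takes at most $2^B$ values.

\subsection{Score Matching by Sampling}\label{sec:group}

Consider a group $I$ of observations and an anchor $\theta^\circ$. Let $r_i=y_i-x_i^\top\theta^\circ$, and let $j_i$ be the rank of $|r_i|$ within the group, with rank one for the smallest. Fix $\lambda\ge1$. Draw independent Bernoulli variables $\xi_i$ with means $\pi_i=\min(1,\lambda/j_i)$, and set
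\[
w_i=\xi_i/\pi_i,\qquad m_I=\sum_{i\in I}(1-w_i)\psi(r_i)x_i .
\]
The triples $(w_i,y_i,x_i)$ with $\xi_i=1$ are the \emph{sampled representatives} of the group.

\begin{proposition}\label{prop:exact}
The function $\sum_{i\in I}w_i\rho(y_i-x_i^\top\theta)-m_I^\top\theta$ has the same score at $\theta^\circ$ as the loss of the group. Its expectation given the data equals the loss of the group at every $\theta$. The expected number of representatives is at most $\lambda(1+\log|I|)$.
\end{proposition}

Indeed, $\sum_iw_i\psi(r_i)x_i+m_I=\sum_i\psi(r_i)x_i$, each $w_i$ has mean one, and $\sum_i\pi_i\le\sum_j\lambda/j$. At another value $\theta$, the sampling error of the score comes only from residuals that change sign between $\theta^\circ$ and $\theta$. These residuals are small, so they are sampled with high probability.

\subsection{The One-Round Algorithm}\label{sec:alg}

\begin{enumerate}
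\item Each site splits its observations into two halves, without looking at them, and fits a quantile regression on each half. Any minimizer may be used, by a fixed measurable rule, so rank-deficient designs are allowed. The fit on an empty half is $0$.
\item For each half, the site builds representatives with the fit on the \emph{other} half as the anchor. It sends them with the sum $m_k$ of the two correction vectors.
\item The server minimizes
\[
\widetilde R_N(\theta)=\frac1N\Bigl\{\sum_{i=1}^Nw_i\rho(y_i-x_i^\top\theta)-\sum_{k=1}^Km_k^\top\theta\Bigr\}.
\]
\end{enumerate}
The last step is a linear program. Site $k$ sends at most $2\lambda(1+\log n_k)$ representatives on average. The algorithm needs no bandwidth, no master site, and no knowledge of $\delta_k$.

\section{Theoretical Studies}\label{sec:theory}

We first compare the one-round fit with the pooled fit and then bound the error of all one-round protocols. We use two conditions, with constants $\kappa\ge1$ and $0<\fl\le\fu$.
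\begin{itemize}
\item[(C1)] $\Sigma$ is invertible. For all $v$ and $k$, we have $\E_k(v^\top x)^4\le\kappa\|v\|_k^4$ and $\sum_l(n_l/N)\E_l(v^\top x)^4\le\kappa\|v\|^4$.
\item[(C2)] Under $P_k$, $e$ has a conditional density $f_k(\cdot\mid x)\le\fu$. With $f_k^-(x)=\inf_{|t|\le1}f_k(t\mid x)$, we have $\E_k\{f_k^-(x)(v^\top x)^2\}\ge\fl\|v\|_k^2$ for all $v$.
\end{itemize}
The matrices $\Sigma_k$ may be singular and unrelated to each other. The first condition on fourth moments holds with $\kappa=3$ for Gaussian covariates with any mean and covariance. No smoothness of the densities and no moments of $y$ are required. Below, $c$ and $C$ denote small and large positive constants that depend only on $\kappa,\fl,\fu$, unless stated otherwise.

The first lemma controls the anchors, and the second controls the conditional variances $\nu_i=1/\pi_i-1$ of the weights.

\begin{lemma}\label{lem:anchor}
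Under (C1) and (C2), a quantile regression fit $\theta^\circ$ on at least $n_k/3$ observations from $P_k$ satisfies $\E\min(1,\|\theta^\circ-\theta^*\|_k^2)\le Cs_k^2$.
\end{lemma}

\begin{lemma}\label{lem:var}
Under (C1) and (C2), for every observation $i$ at site $k$, every $v$, and every $a>0$,
\begin{align*}
\E\bigl[\nu_i\{\psi(e_i)-\psi(r_i)\}^2(v^\top x_i)^2\bigr]&\le C\,(n_k/\lambda)\,s_k^2\,\|v\|_k^2,\\
\E\bigl[\nu_i\,\I(|e_i|\le a)(v^\top x_i)^2\bigr]&\le C\,(n_k/\lambda)\,a(a+s_k)\|v\|_k^2 .
\end{align*}
\end{lemma}

Lemma~\ref{lem:var} shows that sampling adds at most $C\eta N\Sigma$ to the covariance of the total score at $\theta^*$, where
\[
\eta=\max_k\frac{n_ks_k^2}{\lambda}=\max_k\frac{\min(n_k,\ p+n_k\delta_k^2)}\lambda .
\]

\begin{theorem}\label{thm:upper}
Assume (C1) and (C2), and let $\zeta=\{p+\eta\max(p,n_1,\ldots,n_K)\}/N$. For each $\alpha\in(0,1)$ there are constants $c,C$, depending also on $\alpha$, such that the following holds with probability at least $1-\alpha$ whenever $\zeta\le c$. The function $\widetilde R_N$ attains its minimum, and every pooled fit $\hat\theta$ and every $\tilde\theta$ with $\widetilde R_N(\tilde\theta)\le\min\widetilde R_N+N^{-2}$ satisfy
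\[
\|\hat\theta-\theta^*\|^2\le C\frac pN,\qquad
\|\tilde\theta-\hat\theta\|^2\le C\bigl\{\eta+(1+\eta)\zeta^{1/6}\bigr\}\frac pN .
\]
\end{theorem}

Under the linear quantile model, $\eta\le p/\lambda$. If $p=o(N)$ and $\lambda/p\to\infty$, Theorem~\ref{thm:upper} gives
\[
\|\tilde\theta-\hat\theta\|=o_P\bigl(\sqrt{p/N}\bigr),
\]
with no condition on $K$ or on the site sizes. For fixed $p$, the two fits therefore have the same limiting distribution. Without the linear model, the same conclusion holds when $\lambda\gg p+\max_kn_k\delta_k^2$.

We now turn to lower bounds. From here on, $\tau=1/2$, $n_k=n$, $N\ge2$, and $L=\log N$. For $0\le\delta\le1$, let $\mathcal P(\delta)$ be the class of instances $(P_1,\ldots,P_K)$ such that $\|\theta^*\|\le1$, (C2) holds, and for all $k$:
\begin{itemize}
\item $\Sigma_k=I_p$ and $\E_k\exp\{(v^\top x)^2/4\}\le2$ for all unit vectors $v$;
\item $f_k(\cdot\mid x)$ is Lipschitz with constant $\fu$, and $\delta_k\le\delta$.
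\end{itemize}
Here $\fu$ and $1/\fl$ are sufficiently large absolute constants, and (C1) follows. Let $\mathcal P_0\subset\mathcal P(0)$ consist of the instances with identical sites that obey the linear quantile model. Put $s^2=\min(1,p/n+\delta^2)$.

\begin{theorem}\label{thm:lower}
Suppose that $K\ge p\ge CL^2$ and $B\ge p$. For every one-round protocol with $B$ bits, there is an instance in $\mathcal P(\delta)$ on which its output $\bar\theta$ satisfies
\[
\|\bar\theta-\theta^*\|^2\ge c\Bigl\{\frac pN+\frac{s^2}{L^5}\min\Bigl(\frac{p^2}{KB},\frac pn\Bigr)\Bigr\}
\]
with probability at least $2/3$. The instance has standard normal covariates, and it lies in $\mathcal P_0$ if $\delta=0$.
\end{theorem}

The proof shifts the median by a small oscillation of the density, whose phase depends on the part of $\theta^*$ that a single site cannot estimate. A message carries information on the shift only through observations, or sums of observations, that it describes accurately. Each such description costs about $p$ bits.

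Sampled representatives attain the first term of the minimum. For identical sites, averaging attains the second.

\begin{proposition}\label{prop:avg}
On $\mathcal P_0$, let $\bar\theta$ be the average of the local fits, each projected onto the ball of radius $2$. Then $\E\|\bar\theta-\theta^*\|^2\le C\{p/N+p^2\log(2n)/n^2\}$.
\end{proposition}

Let $\mathcal E(B,\mathcal P)$ be the infimum of all $r$ such that some one-round protocol with $B$ bits has $\|\bar\theta-\theta^*\|^2\le r$ with probability at least $1/2$ on every instance in $\mathcal P$.

\begin{theorem}\label{thm:minimax}
Suppose that $p\ge CL^2$, $K\ge Cp$, and $B\ge CpL^2$. The following hold up to a factor $cL^{-5}$ from below and a factor $CL^2$ from above.
\begin{enumerate}
\item[(a)] If $n\ge p$, then $\mathcal E(B,\mathcal P_0)$ equals the rate \eqref{eq:headline}.
\item[(b)] If $KB\ge CnpL^2$, then $\mathcal E(B,\mathcal P(\delta))$ equals
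\[
\frac pN+\frac{p^2}{KB}\min\Bigl(1,\frac pn+\delta^2\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We read off three cases, ignoring logarithms.
\begin{enumerate}
\item[(a)] \emph{Identical sites.} The pooled rate is attainable if and only if $K\lesssim\sqrt{N/p}$ or $B\gtrsim p^2$. Least squares with Gaussian covariates has no such threshold, because its local fits are unbiased.
\item[(b)] \emph{Small sites.} For $n\le p$, the pooled rate requires $B\gtrsim np$, the size of the raw data.
\item[(c)] \emph{Sites that disagree.} In the range of Theorem~\ref{thm:minimax}(b), the pooled rate requires $B\gtrsim p\min(n,\,p+n\delta^2)$. For $\delta$ of constant order, no summary improves on the error $p^2/(KB)$ of a random subsample of the same length.
\end{enumerate}
\end{remark}

The last result allows messages of any length. An \emph{attacker} of site $k$ sees $M_k$, $\Upsilon$, and a vector $W_k\in\mathbb R^p$ that is independent of all covariates, and it outputs $2n$ vectors. It \emph{recovers} observation $i$ if one of them is within $0.031\sqrt p$ of $x_i$. For standard normal covariates this is a relative error of about three percent. Without the message, the expected number of recovered observations is at most $2n^2\ee^{-2p}$.

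\begin{theorem}\label{thm:leak}
Suppose that $K\ge p\ge CL^2$ and $D\ge n\sqrt{p/K}$. There is a family of instances in $\mathcal P(\delta)$, with standard normal covariates and accompanying vectors $W_k$, that has the following property. Consider any one-round protocol against which, on every member of the family, attackers recover at most $D$ observations per site in expectation, averaged over the sites. Then on some instance in $\mathcal P(\delta)$ its output satisfies
\[
\|\bar\theta-\theta^*\|^2\ge\frac{c\,s^2p}{KDL^5}
\]
with probability at least $2/3$. If $\delta=0$, all these instances lie in $\mathcal P_0$.
\end{theorem}

In the proof, $W_k$ is a noisy version of the coefficient vector. For identical sites with $n\ge p$, the bound equals $c(p/N)\,p/(DL^5)$. Thus, once $K\ge Cn^2L^{10}/p$, a one-round protocol with the pooled rate lets an attacker recover at least $cp/L^5$ observations per site.

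\section{Discussion}\label{sec:diss}

We have shown that one round with about $p$ representatives per site reproduces pooled quantile regression, and that this amount is necessary beyond the range where averaging works. Theorem~\ref{thm:leak} also gives a reason for iterative methods such as cloudqr. With many sites, a protocol in our model cannot have one round, the pooled rate, and confidential records at the same time.

The results have limits. The lower bounds are proved for the median, equal site sizes, and $p\ge C\log^2N$, and their logarithmic factors are not optimized. For growing $p$, Theorem~\ref{thm:upper} gives equivalence in norm, which does not by itself give the limiting distribution of a single coefficient. We have not studied the algorithm numerically. Proposition~\ref{prop:exact} has a direct analogue for other convex losses, and it would be useful to find the corresponding thresholds for generalized linear models.

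\appendix

\section{Proofs of Lemmas~\ref{lem:anchor} and~\ref{lem:var} and Theorem~\ref{thm:upper}}

We use three facts. The first is the identity of \citet{Knight},
\[
\rho(e-u)-\rho(e)=-u\psi(e)+\varphi(e,u),\qquad \varphi(e,u)=\int_0^u\{\I(e<z)-\I(e<0)\}\,dz .
\]
The function $\varphi$ is $1$-Lipschitz in $u$ and satisfies $0\le\varphi(e,u)\le|u|\,\I(|e|\le|u|)$.

The second is symmetrization and contraction \citep[Lemma~6.3 and Theorem~4.12]{LT}. Let the pairs $(\phi_i,x_i)$ be independent, where $\phi_i$ is a random $c_i$-Lipschitz function with $\phi_i(0)=0$. With independent random signs $\varsigma_i$, Euclidean norms, and $r\ge1$,
\begin{equation}\label{eq:sc}
\E\sup_{\|\Delta\|\le t}\Bigl|\sum_i\{\phi_i(x_i^\top\Delta)-\E\phi_i(x_i^\top\Delta)\}\Bigr|^r\le(4t)^r\,\E\Bigl\|\sum_i\varsigma_ic_ix_i\Bigr\|^r .
\end{equation}

The third is local strong convexity. Let $Q_k(\Delta)=\E_k\varphi(e,x^\top\Delta)$, $Q=\sum_k(n_k/N)Q_k$, and $t_0^2=\fl/(4\kappa\fu)\le1/4$. For $\|\Delta\|_k,\|\Delta'\|_k\le t_0$, put $u=x^\top\Delta$ and $u'=x^\top\Delta'$. Since $\I(|u|,|u'|\le1)\ge1-u^2-u'^2$,
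\begin{align}
\{\nabla Q_k(\Delta)-\nabla Q_k(\Delta')\}^\top(\Delta-\Delta')
&\ge\E_k\{f_k^-(x)(u-u')^2(1-u^2-u'^2)\}\notag\\
&\ge(\fl/2)\|\Delta-\Delta'\|_k^2,\label{eq:convex}
\end{align}
by (C1), (C2), and the Cauchy--Schwarz inequality. The same calculation applies to $Q$ and $\|\cdot\|$.

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Let $n'\ge n_k/3$ be the sample size. Work in the range of $\Sigma_k$, in coordinates where $\Sigma_k$ is the identity. By (C1), $\E_k\|x\|^4\le\kappa p^2$, and so $\E\|\sum_i\varsigma_ix_i\|^4\le3\kappa n'^2p^2$.

Let $8\delta_k/\fl\le t\le t_0$. By \eqref{eq:convex}, the expected excess loss $\E_k\{\rho(e-x^\top\Delta)-\rho(e)\}$ is at least $\fl t^2/4-\delta_kt\ge\fl t^2/8$ on the sphere $\|\Delta\|_k=t$. If $\|\theta^\circ-\theta^*\|_k>t$, convexity makes the empirical excess loss nonpositive at some point of this sphere. Markov's inequality and \eqref{eq:sc} with $r=4$ give
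\[
\PP(\|\theta^\circ-\theta^*\|_k>t)\le C\{p/(n't^2)\}^2 .
\]
Integrating over $t^2\in(0,t_0^2)$ yields $\E\min(t_0^2,\|\theta^\circ-\theta^*\|_k^2)\le C(\delta_k^2+p/n')$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
We have $\nu_i\le(j_i-1)/\lambda$. The anchor is independent of the half containing $i$, and given the anchor the other residuals in this half have densities at most $\fu$. Hence
\[
\E(\nu_i\mid\theta^\circ,x_i,y_i)\le(n_k/\lambda)\min(1,2\fu|r_i|).
\]
Let $u=x_i^\top(\theta^\circ-\theta^*)$, so that $r_i=e_i-u$. By (C1) and Lemma~\ref{lem:anchor},
\begin{equation}\label{eq:u}
\E\{(v^\top x_i)^2\min(1,u^2)\}\le\|v\|_k^2\,\E\min(1,\kappa\|\theta^\circ-\theta^*\|_k^2)\le Cs_k^2\|v\|_k^2 .
\end{equation}
(If $n_k=1$, then $s_k=1$ and this is trivial.)

If $\psi(e_i)\ne\psi(r_i)$, then $e_i$ lies between $0$ and $u$. This has conditional probability at most $\min(1,\fu|u|)$ and implies $|r_i|\le|u|$. The first bound now follows from \eqref{eq:u}. The event $|e_i|\le a$ has conditional probability at most $2\fu a$ and implies $|r_i|\le a+|u|$. The second bound follows because $\E\{(v^\top x_i)^2\min(1,|u|)\}\le Cs_k\|v\|_k^2$, by \eqref{eq:u} and the Cauchy--Schwarz inequality.
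\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Change coordinates so that $\Sigma=I_p$. Then $\sum_i\E\|x_i\|^2=Np$ and $\sum_i\E\|x_i\|^4\le\kappa Np^2$. Define
\begin{gather*}
S=\sum_i\psi(e_i)x_i,\qquad U=\sum_i(w_i-1)\{\psi(e_i)-\psi(r_i)\}x_i,\\
\widetilde Q(\Delta)=\frac1N\sum_iw_i\varphi(e_i,x_i^\top\Delta).
\end{gather*}
Knight's identity gives
\[
\widetilde R_N(\theta^*+\Delta)-\widetilde R_N(\theta^*)=\widetilde Q(\Delta)-(S+U)^\top\Delta/N .
\]
Since $\E S=0$, we have $\E\|S\|^2\le Np$. Lemma~\ref{lem:var} gives $\E\|U\|^2\le C\eta Np$.

Put $t_1^2=(1+\eta)p/N\le\zeta$ and $t^2=Tt_1^2$, where the constant $T\ge1$ is chosen in Step~4 and $\zeta\le t_0^2/T$. Let $\Delta_0$ minimize $Q(\Delta)-S^\top\Delta/N$ over $\|\Delta\|\le t$. By strong convexity, $\Delta_0$ is a $2/(\fl N)$-Lipschitz function of $S$ that vanishes at $S=0$. Thus $\E\|\Delta_0\|^2\le Cp/N$. We show that both fits are close to $\theta^*+\Delta_0$.

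\emph{Step 1: a deterministic bound.} Let
\begin{gather*}
Y=\sup_{\|\Delta\|\le t}\{Q(\Delta)-\widetilde Q(\Delta)\},\qquad Y_0=\widetilde Q(\Delta_0)-Q(\Delta_0),\\
\mathcal A=\{\Delta:\widetilde R_N(\theta^*+\Delta)\le\widetilde R_N(\theta^*+\Delta_0)+N^{-2}\}.
\end{gather*}
Note that $Y+Y_0\ge0$. For $\Delta\in\mathcal A$ with $\|\Delta\|\le t$, strong convexity gives
\[
(\fl/4)\|\Delta-\Delta_0\|^2\le U^\top(\Delta-\Delta_0)/N+Y+Y_0+N^{-2},
\]
and therefore
\begin{equation}\label{eq:Xi}
\|\Delta-\Delta_0\|^2\le\Xi:=C\bigl(\|U\|^2/N^2+Y+Y_0+N^{-2}\bigr).
\end{equation}

\emph{Step 2: the term $Y$.} Let $a=At_1$ with $A\ge1$. Since $\varphi\ge0$, discarding the observations with $|e_i|>a$ can only lower $\widetilde Q$. It lowers $Q$ by at most $Ct^4/a^2$ on the ball, because $\E\{\varphi(e,u)\I(|e|>a)\mid x\}\le2\fu u^4/a^2$. Apply \eqref{eq:sc} with $r=1$ twice to the remaining terms: to the unweighted sum, and then, given the data, to the sum with weights $w_i-1$. By Lemma~\ref{lem:var},
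\[
\E Y\le\frac{Ct^4}{a^2}+Ct\Bigl(\frac{ap}N\Bigr)^{1/2}+Ct\Bigl\{\frac pN\max_k\frac{n_k}\lambda a(a+s_k)\Bigr\}^{1/2}.
\]
Let $\gamma=\max(p,n_1,\ldots,n_K)/N$. Then $t_1^2/s_k^2\le(1+\eta)\gamma$ and $\eta\gamma\le\zeta\le1$, so
\[
\frac{n_k}\lambda a(a+s_k)\le A^2\eta\Bigl(\frac{t_1^2}{s_k^2}+\frac{t_1}{s_k}\Bigr)\le2A^2(1+\eta)\zeta^{1/2}.
\]
Hence $\E Y\le CT^2t_1^2(A^{-2}+A\zeta^{1/4})$. Taking $A=\zeta^{-1/12}$ gives $\E Y\le CT^2t_1^2\zeta^{1/6}$.

\emph{Step 3: the term $Y_0$.} We use the replace-one argument of \citet{BE}. Let $\Delta_i$ be $\Delta_0$ recomputed with $(y_i,x_i)$ replaced by an independent copy $(y_i',x_i')$. It has the law of $\Delta_0$ and is independent of $(y_i,x_i)$. The weights have mean one given the data, so
\[
\E Y_0=\frac1N\sum_i\E\{\varphi(e_i,x_i^\top\Delta_0)-\varphi(e_i,x_i^\top\Delta_i)\}.
\]
We have $|x_i^\top(\Delta_0-\Delta_i)|\le d_i:=C\|x_i\|(\|x_i\|+\|x_i'\|)/N$. Thus the $i$th difference is at most $d_i\I(|e_i|\le|x_i^\top\Delta_i|+d_i)$, and its mean is at most $2\fu\,\E(d_i|x_i^\top\Delta_i|+d_i^2)$. Moreover,
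\[
\frac1N\sum_i\E d_i^2\le C(p/N)^2,\qquad \frac1N\sum_i\E(x_i^\top\Delta_i)^2=\E\|\Delta_0\|^2\le Cp/N .
\]
The Cauchy--Schwarz inequality gives $\E Y_0\le C(p/N)^{3/2}$.

\emph{Step 4: conclusion.} We have shown that $\E\Xi\le C\eta p/N+CT^2t_1^2\zeta^{1/6}$. Choose $T$ large, depending on $\alpha$, and then $c$ small. By Markov's inequality, with probability at least $1-\alpha/3$,
\[
\|\Delta_0\|+\Xi^{1/2}<t,\qquad \Xi\le C\{\eta+(1+\eta)\zeta^{1/6}\}p/N .
\]
The set $\mathcal A$ is convex and contains $\Delta_0$. By \eqref{eq:Xi} it does not meet the sphere of radius $t$, so it lies inside the ball. Therefore $\widetilde R_N$ attains its minimum, and $\|\tilde\theta-\theta^*-\Delta_0\|^2\le\Xi$.

The same argument applies to $R_N$, where $w_i=1$ and $\nu_i=0$, with the same $t$ and $\Delta_0$. The triangle inequality gives the second bound. Applying the argument to $R_N$ with $\eta=0$ gives the first.
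\end{proof}

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:leak}}

The hypotheses make $p$, $N$, and $L$ as large as needed.

\subsection{A Family of Instances}

Let $g$ and $G$ be the density and distribution function of the sum of independent standard normal and standard logistic variables. Then $g$ is symmetric, $g\le1/4$, and $|g'|\le g$. In particular, $g(t+z)\le\ee^{|z|}g(t)$.

We say that we are in case I if $\delta^2\le p/n$, and in case II otherwise. Put $\sigma^2=1/\{30(n+p)\}$ in case I and $\sigma^2=\delta^2/(30p)$ in case II. In both cases $cs^2\le p\sigma^2\le1/30$. Fix $\epsilon>0$ with
\begin{equation}\label{eq:eps}
\epsilon^2\le c\min(1,p/n)/L^2,
\end{equation}
and set
\[
c_0=\ee^{-7},\qquad\beta=\frac{10L^2}{c_0},\qquad\omega^2=\frac{4\beta}{p\sigma^2},\qquad u_0=\frac\epsilon{5\omega},\qquad a=\frac{u_0}{2\sqrt{pL}}.
\]
Draw $\mu\sim\mathcal N(0,\sigma^2I_p)$ and, independently, $b$ uniformly from $\{-a,a\}^p$. Let $\theta=\mu+b$. Then $cs^2\epsilon^2/L^3\le\|b\|^2\le p\sigma^2$ and $\omega\epsilon\le C$.

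The covariates are standard normal. Each observation has type 0 or type 1. With $u=x^\top b$, the conditional distribution functions of $y$ for the two types are
\begin{align*}
F_0(t\mid x)&=\begin{cases}G(t)-\{G(t)-G(t-2u)\}\cos\{\omega(t-x^\top\theta)\},&|u|\le u_0,\\ G(t-2u),&|u|>u_0,\end{cases}\\
F_1(t\mid x)&=G(t-2x^\top\mu).
\end{align*}
In case I, the types are independent fair coins. In case II, $\lfloor K/2\rfloor$ sites hold only type 0, as many hold only type 1, and the remaining site, if any, tosses coins.

For $|u|\le u_0$, differentiating $F_0$ gives the density $g(t)(1+h)$, where
\begin{equation}\label{eq:h}
h=\mathrm{Re}\bigl(z\,\ee^{\mathrm i\omega x^\top\mu}\bigr),\qquad |z|\le(\ee^{2|u|}-1)+2\omega|u|\ee^{2|u|}\le\epsilon,
\end{equation}
and $z$ depends only on $(t,x,b)$. Thus $F_0$ is a distribution function.

We claim that the instance lies in $\mathcal P(\delta)$ whenever $\|\mu\|\le2\sqrt p\,\sigma$, which fails with probability at most $\ee^{-p/2}$. We have
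\[
F_0(x^\top\theta\mid x)=G(x^\top\mu-u)=1-F_1(x^\top\theta\mid x).
\]
Hence $\theta^*=\theta$, and $\|\theta\|\le3\sqrt p\,\sigma\le1$. A site that tosses coins has conditional median $x^\top\theta$. Any other site has $\delta_k\le\|\mu-b\|/4\le\delta$. The densities are bounded, and their derivatives are at most $C(1+\omega^2u_0)\le C$ in absolute value. Finally, $f_k^-(x)\ge c\exp(-|x^\top\mu|-|x^\top b|)$. For a unit vector $v$, Jensen's inequality under the probability measure $(v^\top x)^2dP$ gives the lower bound in (C2). This proves the claim. In case I the instance lies in $\mathcal P_0$.

\subsection{Reduction to One Site}

Give site $k$ the vector $W_k=\mu+\sigma\zeta_k$, with independent standard normal vectors $\zeta_k$. Call a site \emph{active} if we are in case I, or if it holds only type 0 in case II. At an active site, let $X_1$ be the covariate matrix of the type 1 observations. If $4\sigma^2\|X_1\|_{\rm op}^2\le1$, generate their responses as
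\[
2X_1W_k+(I-4\sigma^2X_1X_1^\top)^{1/2}\zeta_k'+\text{logistic noise},
\]
with a new standard normal vector $\zeta_k'$. Given $\mu$ and $X_1$, this has the required law. Otherwise generate them independently of $\zeta_k$. The latter event has probability at most $\ee^{-p}$, since an $n\times p$ standard normal matrix has norm at most $\sqrt n+\sqrt p+t$ with probability at least $1-\ee^{-t^2/2}$ \citep[Theorem~II.13]{DSz}.

We analyze a \emph{modified experiment} that differs in two ways. On the exceptional event just described, the type 1 responses are set to zero. When $|u|>u_0$, type 0 responses are drawn from $G$, and we put $h=0$. Since $\PP(|u|>u_0)\le2N^{-2}$, the two experiments can be coupled to agree with probability at least $1-3/N$.

Fix $b$ and an active site, with data $Z$ including the types. We drop the index $k$. Let $\E_0$ refer to the modified experiment with $b$ replaced by $0$ and with $\mu$ random. Given $\mu$, the likelihood ratio of $(Z,W)$ against this null is
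\[
\Lambda=\prod_{i=1}^n(1+h_i)=1+\sum_{l=1}^n\Lambda_l,\qquad\Lambda_l=\sum_{|I|=l}\prod_{i\in I}h_i,
\]
where $h_i$ is given by \eqref{eq:h} for type 0 and is zero for type 1. Under the null and given $\mu$, the $h_i$ are independent and centered, with $|h_i|\le\epsilon$. Hence
\begin{equation}\label{eq:tail}
\E_0\Bigl(\sum_{l>q}\Lambda_l\Bigr)^2\le\sum_{l>q}\binom nl\epsilon^{2l}\qquad\text{for every }q\ge0.
\end{equation}
Define
\[
\chi^2=\E_0\bigl\{\E_0(\Lambda-1\mid M,W,\Upsilon,\mu)^2\bigr\},\qquad T_l=\E_0\bigl\{\E_0(\Lambda_l\mid M,W,\Upsilon,\mu)^2\bigr\}.
\]

\begin{lemma}\label{lem:fano}
Suppose that \eqref{eq:eps} holds and that, for every $b$, the sum of $\chi^2$ over the active sites is at most $p/100$. Then on some instance constructed above that lies in $\mathcal P(\delta)$, we have $\|\bar\theta-\theta^*\|^2\ge cs^2\epsilon^2/L^3$ with probability at least $2/3$.
\end{lemma}

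\begin{proof}
Reveal $\mu$ and all $W_k$ to the server. The sites are independent given $(\mu,b,\Upsilon)$. In the modified experiment, the information of the server about $b$ is therefore at most the sum over sites of the average Kullback--Leibler divergence from the null. An active site contributes at most the average of $\chi^2$ over $b$. A site with only type 1 contributes zero, and the remaining site in case II contributes at most $n\epsilon^2\le p/100$. The total is at most $p/50$.

If $\|\bar\theta-\theta\|^2\le\|b\|^2/4$, the signs of $\bar\theta-\mu$ and $b$ differ in at most $p/4$ coordinates. A guess independent of $b$ achieves this with probability at most $\ee^{-p/8}$. By Fano's inequality, the event has probability at most $(p/50+\log2)/(p/8)\le0.2$. Adding $3/N$ for the coupling and $\ee^{-p/2}$ for large $\mu$ leaves less than $1/3$.
\end{proof}

\subsection{Two Copies of the Data}

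Under the null, $Z$ is independent of $\mu$ given $W$. This is the purpose of the coupling. Draw $Z'$ from the null law of $Z$ given $(M,W,\Upsilon)$, conditionally independently of $(Z,\mu)$. Then
\[
T_l=\E_0\{\Lambda_l(Z,\mu)\Lambda_l(Z',\mu)\},
\]
and the law of $\mu$ given $(Z,Z',W)$ is $\mathcal N(W/2,\sigma^2I_p/2)$.

Let $X$ and $X'$ be the $n\times p$ covariate matrices of $Z$ and $Z'$. Each is standard normal, but they are dependent. Let $\mathcal J_l$ be the set of vectors in $\{0,\pm1\}^n$ with $l$ nonzero entries, so that $|\mathcal J_l|\le N^l$. By \eqref{eq:h}, $\Lambda_l$ is a linear combination of the functions $\exp(\mathrm i\omega\mu^\top X^\top J)$, $J\in\mathcal J_l$. The coefficients do not depend on $\mu$ and have modulus at most $(\epsilon/2)^l$. Integrating over $\mu$ gives
\begin{equation}\label{eq:theta}
T_l\le(\epsilon/2)^{2l}\,\E_0\sum_{J,J'\in\mathcal J_l}\exp\bigl(-\beta\|X^\top J-X'^\top J'\|^2/p\bigr).
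\end{equation}
Call $J\in\mathcal J_l$ \emph{matched} if $\|X^\top J-X'^\top J'\|^2\le c_0\lceil l/L\rceil p$ for some $J'\in\mathcal J_l$. Let $H_l$ be the number of matched vectors. Put $q=\lfloor p/(2L)\rfloor$, so that $N^{2q}\le\ee^p$. We will use the small-ball bound
\begin{equation}\label{eq:ball}
\PP(\|\xi-z\|^2\le c_0p)\le(\ee c_0)^{p/2}=\ee^{-3p},\qquad\xi\sim\mathcal N(0,I_p),\quad z\in\mathbb R^p .
\end{equation}

\begin{lemma}\label{lem:match}
For $1\le l\le q$, we have $T_l\le2(\epsilon/2)^{2l}\E_0H_l+N^{-8l}+\ee^{-p}$.
\end{lemma}

\begin{proof}
The unmatched $J$ contribute at most $N^{2l}\exp(-\beta c_0l/L)=N^{-8l}$ to the double sum in \eqref{eq:theta}. By \eqref{eq:ball}, except with probability $N^{2l}\ee^{-3p}\le\ee^{-2p}$,
\[
\|X'^\top(J_1-J_2)\|^2\ge c_0p\|J_1-J_2\|^2\qquad\text{for all }J_1,J_2\in\mathcal J_l .
\]
The exceptional event contributes at most $N^{2l}\ee^{-2p}\le\ee^{-p}$.

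Outside it, fix $J$, and let $J_0'$ minimize $\|X^\top J-X'^\top J'\|$. For every $J'$, the triangle inequality gives $\|X^\top J-X'^\top J'\|\ge\|X'^\top(J'-J_0')\|/2$. The sum over $J'$ is therefore at most
\[
\sum_{v\in\mathbb Z^n}\exp(-\beta c_0\|v\|^2/4)\le(1+3\ee^{-\beta c_0/4})^n\le2 .
\]
So each matched $J$ contributes at most $2$.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that the protocol uses $B$ bits, and let $d=\lceil B/p\rceil+1$. For $1\le l\le q$, with null probability at least $1-\ee^{-2p}$,
\[
H_l\le2^l\sum_{0\le j<l/L}(2\ee d)^{l-j}n^j .
\]
\end{lemma}

\begin{proof}
A \emph{chain} is a sequence of matched vectors in $\mathcal J_l$, each of which has at least $\lceil l/L\rceil$ nonzero coordinates outside the supports of its predecessors. We first show that a chain of length $d$ is unlikely.

Fix a matrix $X'$, a sequence $J_1,\ldots,J_d$ with this support property, and partners $J_1',\ldots,J_d'$. Given the rows of $X$ in the supports of $J_1,\ldots,J_{t-1}$, the vector $X^\top J_t$ is normal with covariance at least $\lceil l/L\rceil I_p$. By \eqref{eq:ball}, all $d$ matches occur with probability at most $\ee^{-3pd}$. There are at most $N^{2ld}\le\ee^{pd}$ choices of the vectors. So for each fixed $X'$, a chain of length $d$ exists with probability at most $\ee^{-2pd}$.

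Given $(W,\Upsilon)$, draw in advance one copy $Z'_m$ for each possible message $m$, and take $Z'=Z'_M$. The matrix $X$ is independent of $(W,\Upsilon)$ and hence of these copies. A union bound over $m$ shows that a chain of length $d$ exists with probability at most $2^B\ee^{-2pd}\le\ee^{-2p}$.

If there is no such chain, take a chain that cannot be extended. The union of its supports has at most $ld$ elements. Every matched $J$ has $j<l/L$ nonzero coordinates outside this union, so
\[
H_l\le2^l\sum_{j<l/L}\binom{ld}{l-j}\binom nj .
\]
Since $l-j>l/2$, we have $\binom{ld}{l-j}\le(2\ee d)^{l-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\epsilon^2=c\min\{p^2/(KB),\,p/n\}/L^2$. Then \eqref{eq:eps} holds. Since $d\le3B/p$ and $K\ge p$, we have $d\epsilon^2\le3cp/K\le3c$.

For $j<l/L$, we have $(n\epsilon^2)^j\le N^{l/L}=\ee^l$ and $l-j\ge(l+1)/2$. Lemmas~\ref{lem:match} and~\ref{lem:count} therefore give
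\[
T_l\le C^l(d\epsilon^2)^{(l+1)/2}+N^{-8l}+2\ee^{-p},\qquad1\le l\le q .
\]
Also $q\ge\ee^2n\epsilon^2$ and $q\ge2L$, so \eqref{eq:tail} is at most $\sum_{l>q}(\ee n\epsilon^2/l)^l\le N^{-2}$. By the triangle inequality in $L^2$, for $c$ small,
\[
\chi\le\sum_{l\le q}T_l^{1/2}+N^{-1}\le C(d\epsilon^2)^{1/2}+C/N .
\]
The sum of $\chi^2$ over the sites is at most $CKd\epsilon^2+C/N\le p/100$. Lemma~\ref{lem:fano} gives the second term of the bound.

For the term $p/N$, let $y=x^\top b+\mathcal N(0,1)$ at all sites, with $b$ uniform on $\{\pm(50N)^{-1/2}\}^p$. The entire data carry information at most $p/100$ about $b$, and the argument of Lemma~\ref{lem:fano} applies. The larger of the two bounds is at least half their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leak}]
The family consists of the unmodified instances with $b=0$ and $\|\mu\|\le2\sqrt p\,\sigma$, together with the vectors $W_k$. It does not depend on the protocol. The attacker of an active site draws $Z'$ as above and outputs the vectors $\pm x_j'$.

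Since $c_0^{1/2}<0.031$, the count $H_1$ is at most twice the number of recovered observations. Passing from the family to the null modified experiment changes the expected number by at most $n(\ee^{-p}+\ee^{-p/2})\le D$. Hence the sum of $\E_0H_1$ over the active sites is at most $4KD$.

Take $\epsilon^2=cp/(KDL^2)$. Since $KD\ge n\sqrt{pK}\ge np$, condition \eqref{eq:eps} holds and $n\epsilon^2\le1$. By \eqref{eq:tail} with $q=1$, we have $\chi^2\le2T_1+2(n\epsilon^2)^2$. Lemma~\ref{lem:match} does not involve the length of the messages. It bounds the sum of $\chi^2$ by
\[
CKD\epsilon^2+2Kn^2\epsilon^4+C/N\le p/100,
\]
where we used $KD^2\ge n^2p$. Lemma~\ref{lem:fano} completes the proof.
\end{proof}

\section{Proofs of Proposition~\ref{prop:avg} and Theorem~\ref{thm:minimax}}

\begin{proof}[Proof of Proposition~\ref{prop:avg}]
Let $\theta^*+\Delta$ be a local fit and $\theta^*+\bar\Delta$ its projection. Define $\Psi(v)=\E\{x\psi(e-x^\top v)\}$, so that $\Psi(0)=0$ and $\|\Psi\|\le1$. We first bound $\E\Psi(\Delta)$.

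Take $n+1$ observations and a fit $\theta'$ on all of them, with residuals $r_i$. By optimality, there are subgradients $a_i\in\partial\rho(r_i)$ with $\sum_ia_ix_i=0$. Let $\theta_{-i}$ be the fit without observation $i$, and let $r_i^-=y_i-x_i^\top\theta_{-i}$. The vector $a_ix_i$ is a subgradient at $\theta'$ of the loss without observation $i$. Hence $a_ix_i^\top(\theta_{-i}-\theta')\le0$, that is, $a_i(r_i^--r_i)\ge0$. It follows that $\psi(r_i^-)=a_i$ whenever $r_i\ne0$.

Almost surely at most $p$ residuals vanish. So for a unit vector $v$,
\[
(n+1)|v^\top\E\Psi(\Delta)|=\Bigl|\E\sum_iv^\top x_i\{\psi(r_i^-)-a_i\}\Bigr|\le p\,\E\max_i|v^\top x_i|\le Cp\sqrt{\log(2n)} .
\]

By Lemma~\ref{lem:anchor}, $\E\|\bar\Delta\|^2\le Cp/n$ and $\PP(\bar\Delta\ne\Delta)\le\PP(\|\Delta\|>1)\le Cp/n$. Since the densities are Lipschitz, $\|\Psi(v)+Hv\|\le C\|v\|^2$, where $H=\E\{f(0\mid x)xx^\top\}\succeq\fl I_p$. Therefore $\|\E\bar\Delta\|\le C(p/n)\sqrt{\log(2n)}$. The average of $K$ independent copies has this bias and total variance at most $Cp/N$.
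\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The lower bounds follow from Theorem~\ref{thm:lower}. For the upper bounds, run the algorithm with $\lambda=B/(C'pL^2)\ge1$, where $C'$ is a large constant and the constant $C$ in the hypotheses is larger still. Then $\eta\le ns^2/\lambda$ and $\zeta\le p/N+s^2\max(n,p)/(K\lambda)$. Under the hypotheses of either (a) or (b), $\zeta$ is small. Theorem~\ref{thm:upper} with $\alpha=1/4$ gives
\[
\|\tilde\theta-\theta^*\|^2\le C\Bigl(\frac pN+\frac{p^2s^2L^2}{KB}\Bigr),\qquad\|\tilde\theta-\theta^*\|\le1 .
\]

It remains to count bits. By the Chernoff and Markov inequalities, except with probability $C/N$, each site samples $O(\lambda L)$ observations and every $\|x_i\|\le N^2$. Otherwise a site may send a default message. Truncate the transmitted responses to $[-2N^2,2N^2]$. On the ball $\|\theta\|\le2$, this changes $\widetilde R_N$ only by an additive constant. Then round every number to a multiple of $N^{-10}$, which changes $\widetilde R_N$ by at most $N^{-2}/2$ on that ball.

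The minimizer of the rounded loss over the ball is thus covered by Theorem~\ref{thm:upper}. Each number takes $O(L)$ bits, so a message takes $O(\lambda pL^2)$ bits, which is at most $B$ for $C'$ large. This proves (b) and the term $p^3/(NB)$ in (a). The term $p^2/n^2$ follows from Proposition~\ref{prop:avg} and Markov's inequality, after rounding each projected fit to $O(pL)$ bits.
\end{proof}

\end{document}
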